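\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\g{\gamma}

\begin{document}

\title{A short proof of Ge's theorem on zeros of $\zeta'(s)$ and gaps
between zeros of $\zeta(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Riemann Hypothesis, F. Ge proved that consecutive zeros of
$\zeta(s)$ with ordinates $\g<\g^+<\g+v/\log\g$, where $\g$ is large and
$v$ is small, give rise to exactly one zero of $\zeta'(s)$ with
$$
1/2<\sigma<1/2+v^2/(4\log\g),\qquad \g\le t\le\g^+.
$$
We prove this by one application of the argument principle, on the circle
having the two zeros as ends of a diameter. The only input about
$\zeta(s)$ is the classical partial fraction formula for $\zeta'/\zeta$.
The proof works for all $v<2\sqrt2$, and a few more lines replace $v^2/4$
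by $v^2/16+O(v^4)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $s=\sigma+it$. We denote zeros of $\zeta(s)$ by $\rho=\beta+i\g$ and
zeros of $\zeta'(s)$ by $\rho'=\beta'+i\g'$, and we always count them with
multiplicity. The positive ordinates of the zeros of $\zeta(s)$ are
$\g_1\le\g_2\le\cdots$, and $\g^+$ is the least ordinate strictly greater
than $\g$. A quantity is called large if it exceeds a suitable absolute
constant.

By a theorem of A. Speiser \cite{Spe}, the Riemann Hypothesis (RH) holds
if and only if $\zeta'(s)\ne0$ for $0<\sigma<1/2$. Assuming RH,
K. Soundararajan \cite{Sou} conjectured that
$$
\liminf_{\g\to\infty}\,(\g^+-\g)\log\g=0
\quad\Longleftrightarrow\quad
\liminf_{\g'\to\infty}\,(\beta'-1/2)\log\g'=0,
$$
and Y. Zhang \cite{Zha} proved the implication from left to right.
D. W. Farmer and H. Ki \cite{FKi} proposed comparing how often the two
quantities are small. For $v>0$ put
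\begin{align*}
m(v)&=\liminf_{T\to\infty}\frac{2\pi}{T\log T}\,
\#\Big\{n:\ T\le\g_n\le2T,\ \ \g_{n+1}-\g_n\le\frac{2\pi v}{\log T}\Big\},\\
m'(v)&=\liminf_{T\to\infty}\frac{2\pi}{T\log T}\,
\#\Big\{\rho':\ T\le\g'\le2T,\ \ 0\le\beta'-\frac12\le\frac{v}{\log T}\Big\}.
\end{align*}
M. Radziwi{\l}{\l} \cite{Rad} conjectured that $m(v/2\pi)\asymp m'(v^2)$
as $v\to0$, provided that one side is bounded below by a power of $v$.
F. Ge \cite{Ge} established one of the two inequalities for small $v$. We
obtain it in the following range.

\begin{thm}\label{thm m}
On RH, the inequality $m(v/2\pi)\le m'(v^2)$ holds for $0<v<4$.
\end{thm}

Behind this inequality lies the main theorem of \cite{Ge} (Theorem 2
there), and our purpose is to give it a short proof. The argument in
\cite{Ge} requires $v<0.4$.

\begin{thm}\label{thm box}
Suppose that RH holds and that $0<v<2\sqrt2$. If $\g$ is large and
$\g^+-\g<v/\log\g$, then $\zeta'(s)$ has exactly one zero in the box
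$$
\Big\{s:\ \frac12<\sigma<\frac12+\frac{v^2}{4\log\g},\ \
\g\le t\le\g^+\Big\},
$$
and this zero is an interior point of the box.
\end{thm}

In \cite{Ge}, uniqueness is quoted from \cite[Proposition 1.6]{Sou}.
Existence comes from Zhang's function
$F(t)=-\Re\,(\eta'/\eta)(1/2+it)$, where
$\eta(s)=\pi^{-s/2}\Gamma(s/2)\zeta'(s)$. Ge extends Zhang's results on
$F$ to multiple zeros, and estimates a constant in the Hadamard
factorization of $\eta$, in order to show that
$\int_\g^{\g^+}F(t)\,dt=\pi$. He then bounds the contribution to this
integral of the zeros of $\zeta'(s)$ outside a box.

None of these ingredients is needed below. We show that
$\Re\,(\zeta'/\zeta)(s)$ has the sign of $\sigma-1/2$ on the circle whose
diameter joins $1/2+i\g$ to $1/2+i\g^+$, and also in the part of the box
outside that circle. One winding number then gives existence and
uniqueness together, whatever the multiplicities of the two zeros.

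The tools are old. Discarding terms of one sign from
$\Re\,(\zeta'/\zeta)$ is a standard device. It appears in the work of
N. Levinson and H. L. Montgomery \cite{LMo}, and it underlies
Soundararajan's lower bound for $|\rho-\rho'|$ \cite[Lemma 2.1]{Sou}, of
which \eqref{eq pair} below is the two-term version. The use of a circle
with two zeros as ends of a diameter goes back to Jensen's theorem on real
polynomials (see \cite[\S7]{Mar}). The closest analogue of our Lemma
\ref{lem disc} that we know is due to E. Due\~nez et al.\ \cite{DFFHMP}.
For a polynomial of large degree with all zeros on the unit circle, they
locate a critical point near the midpoint of two consecutive zeros that
are less than $1/\pi$ mean spacings apart.

With slightly more care in the last step, the proof gives a sharper
result. Define
$$
\phi(v)=2-\sqrt{4-v^2/4}=\frac{v^2}{16}+O(v^4)\qquad(0<v<4).
$$

\begin{thm}\label{thm sharp}
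Suppose that RH holds and that $0<v<4$. Then the conclusion of Theorem
\ref{thm box} holds with $\phi(v)$ in place of $v^2/4$, and
$m(v/2\pi)\le m'(\phi(v))$.
\end{thm}

The coefficient $1/16$ agrees with the series expansions in \cite{DFFHMP}
and \cite[\S6]{Sto}. Moreover, the random matrix spacing density is
asymptotic to $\pi^2v^2/3$ as $v\to0$ (see \cite[\S3]{DFFHMP}), so one
expects $m(v)\sim\pi^2v^3/9$. If this and RH hold, then Theorem
\ref{thm sharp} gives
$$
m'(v)\ge\Big(\frac{8}{9\pi}+o(1)\Big)v^{3/2}\qquad(v\to0),
$$
which matches the asymptotic formula predicted by F. Mezzadri \cite{Mez}.

Section \ref{sec prelim} fixes notation and states two lemmas. The
theorems are derived from them in Section \ref{sec thm}, and the lemmas
are proved in Section \ref{sec lem}.

\section{Preliminary results}\label{sec prelim}

From now on RH is assumed. Let $T$ be large and $L=\log T$. Consider zeros
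$\rho=1/2+i\g$ and $\rho^+=1/2+i\g^+$ such that
$$
T\le\g\le2T,\qquad \delta:=\g^+-\g<4/L.
$$
Write $x=\sigma-1/2$. Let $D$ be the open disc with diameter
$[\rho,\rho^+]$, and let
$$
R=\{s:\ |x|<2/L,\ \ \g\le t\le\g^+\}\setminus\{\rho,\rho^+\}.
$$
Then $\zeta(s)\ne0$ on $R$. Since $\delta/2<2/L$, the set $R$ contains
$\overline D\setminus\{\rho,\rho^+\}$.

The partial fraction formula for $\zeta'/\zeta$ \cite[Chapter 12]{Dav},
combined with Stirling's formula, reads
$$
\Re\frac{\zeta'}{\zeta}(s)=\sum_\lambda\Re\frac1{s-\lambda}
-\frac12\log\frac t{2\pi}+O\Big(\frac1t\Big)
\qquad(0\le\sigma\le1,\ t\ge2,\ \zeta(s)\ne0),
$$
where $\lambda$ runs over the nontrivial zeros of $\zeta(s)$. On $R$ we
have $T\le t\le2T+1$, and $\Re(s-\lambda)=x$ for every $\lambda$. As $T$
is large, it follows that
\begin{equation}\label{eq basic}
\Re\frac{\zeta'}{\zeta}(s)=\sum_\lambda\frac{x}{|s-\lambda|^2}-A(s),
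\qquad 0<A(s)<\frac L2\qquad(s\in R).
\end{equation}
Both lemmas are consequences of \eqref{eq basic}.

\begin{lem}\label{lem sign}
For $s\in R\setminus D$ we have
$$
x\,\Re\frac{\zeta'}{\zeta}(s)\ge1-\frac{|x|L}2>0.
$$
\end{lem}

\begin{lem}\label{lem disc}
The function $\zeta'(s)$ has exactly one zero $\rho'$ in $R$. It lies in
$D$, so that $\g<\g'<\g^+$, and it satisfies
$0<\beta'-1/2<\delta^2L/4$.
\end{lem}

\section{Proofs of Theorems \ref{thm box}, \ref{thm m} and
\ref{thm sharp}}\label{sec thm}

\begin{proof}[Proof of Theorem \ref{thm box}]
Take $T=\g$, so that $\delta<v/L<4/L$. The box is contained in $R$ because
$v^2/4<2$. By Lemma \ref{lem disc}, $\zeta'(s)$ has exactly one zero in
$R$, and this zero is interior to the box because
$\delta^2L/4<v^2/(4L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm m}]
Let $T$ be large, and let $M$ be the number of $n$ with $T\le\g_n\le2T$
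and $\g_{n+1}-\g_n\le v/L$. For each such $n$ with $\g_{n+1}>\g_n$, Lemma
\ref{lem disc} supplies a zero $\rho'$ with
$$
\g_n<\g'<\g_{n+1},\qquad 0<\beta'-1/2<v^2/L.
$$
These zeros are distinct, and at most one has $\g'>2T$. The remaining $n$
come from multiple zeros: a zero of $\zeta(s)$ of order $k$ accounts for
$k-1$ of them, and it is a zero of $\zeta'(s)$ of order $k-1$ on the
critical line. Hence at least $M-1$ zeros of $\zeta'(s)$ satisfy
$T\le\g'\le2T$ and $0\le\beta'-1/2\le v^2/L$. Now multiply by $2\pi/(TL)$
and take lower limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Suppose that $\delta\le v/L$, and write the zero in Lemma \ref{lem disc}
as $\rho'=(\rho+\rho^+)/2+x+iy$. Put $l=\delta/2$ and $w=x^2+y^2+l^2$, so
that $w<2l^2$. The squared distances from $\rho'$ to $\rho$ and $\rho^+$
are $w\pm2ly$. Since $x>0$, formula \eqref{eq basic} at $\rho'$ gives
$$
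\frac L2>\frac{x}{w+2ly}+\frac{x}{w-2ly}
=\frac{2x}{w-4l^2y^2/w}\ge\frac{2x}{w-y^2}=\frac{2x}{x^2+l^2}.
$$
Thus $(2-xL)^2>4-l^2L^2\ge4-v^2/4$. As $xL<2$, we conclude that
$x<\phi(v)/L$. Both assertions follow on using this bound, together with
$\phi(v)<2$, in the two preceding proofs.
\end{proof}

\section{Proofs of Lemmas \ref{lem sign} and \ref{lem disc}}
\label{sec lem}

\begin{proof}[Proof of Lemma \ref{lem sign}]
Let $s\in R\setminus D$, and note that $x\ne0$. Let $\theta$ and
$\theta^+$ be the angles at $\rho$ and $\rho^+$ of the triangle with
vertices $\rho,\rho^+,s$. Neither exceeds $\pi/2$, since
$\g\le t\le\g^+$. Nor does the angle at $s$, since $s\notin D$. Hence
$\pi/2-\theta\le\theta^+\le\pi/2$, and
$$
\frac{x^2}{|s-\rho|^2}+\frac{x^2}{|s-\rho^+|^2}
=\sin^2\theta+\sin^2\theta^+\ge\sin^2\theta+\cos^2\theta=1.
$$
Multiply \eqref{eq basic} by $x$. Every term of the sum becomes positive,
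the terms from $\rho$ and $\rho^+$ contribute at least $1$, and
$xA(s)\le|x|L/2<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem disc}]
By Lemma \ref{lem sign}, $\zeta'(s)$ has no zero in $R\setminus D$. The
poles of $\zeta'/\zeta$ are simple, so
$$
G(s)=(s-\rho)(s-\rho^+)\frac{\zeta'}{\zeta}(s)
$$
is holomorphic on a neighborhood of $\overline D$. In $D$ it has the same
zeros as $\zeta'(s)$. Put $z=s-(\rho+\rho^+)/2$. On the circle
$\partial D$ we have $|z|=\delta/2$, and so
$$
(s-\rho)(s-\rho^+)=z^2+\delta^2/4=z(z+\bar z)=2xz.
$$
Therefore Lemma \ref{lem sign} gives
$$
\Re\frac{G(s)}z=2x\,\Re\frac{\zeta'}{\zeta}(s)\ge2-\frac{\delta L}2>0
$$
on $\partial D\setminus\{\rho,\rho^+\}$. By continuity,
$\Re(G(s)/z)\ge2-\delta L/2$ at $\rho$ and $\rho^+$ as well. Thus, as $s$
traverses $\partial D$, the quotient $G(s)/z$ stays in the right
half-plane, and $G(s)$ winds around the origin exactly once, as $z$ does.
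By the argument principle, $\zeta'(s)$ has exactly one zero $\rho'$ in
$D$.

The right side of \eqref{eq basic} is negative when $x\le0$, so
$\beta'>1/2$. Finally, take $s=\rho'$ in \eqref{eq basic} and keep two
terms of the sum. Both $\rho$ and $\rho^+$ are at distance less than
$\delta$ from $\rho'$, whence
\begin{equation}\label{eq pair}
\frac L2>\frac{\beta'-1/2}{|\rho'-\rho|^2}
+\frac{\beta'-1/2}{|\rho'-\rho^+|^2}>\frac{2(\beta'-1/2)}{\delta^2}.
\end{equation}
This is the bound $\beta'-1/2<\delta^2L/4$.
\end{proof}

\end{document}
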